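\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}

\begin{document}
\title{Super-regular Steiner 2-designs via norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A design on an abelian group is super-regular if its blocks have sum zero and
are permuted by the translations. Buratti and Naki\'c proved that no
super-regular Steiner 2-design has block size $k\equiv2\pmod4$, and that there
are infinitely many of them for every other $k\geq3$, except possibly for
$k=12,24,48,\dots$ We give a short, elementary and self-contained proof of this
theorem. The original proof builds each base block point by point, using Weil's
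bound on character sums, and needs a delicate analysis to end with sum zero.
Here a base block comes from the choice of one field element, its sum is zero
automatically, and Weil's bound is not needed.
\end{abstract}

\section{Introduction}

A $2$-$(v,k,1)$ design, or {\it Steiner $2$-design}, consists of $v\geq k$
{\it points} and of some $k$-sets of points, the {\it blocks}, such that two
distinct points always lie in exactly one block. All our groups are finite and
abelian. A set or a tuple of group elements is {\it zero-sum} when the sum of
its members is $0$.

Caggegi, Falcone and Pavone \cite{CFP} called a design {\it additive} if its
points can be identified with distinct elements of a group so that all blocks
become zero-sum. Additive Steiner 2-designs are scarce. Besides the point-line
designs of affine and projective spaces \cite{CFP,BN2} and a few further
examples (see \cite{BMN} and the account in \cite{BGMNW}), the known ones come
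from the work of Buratti and Naki\'c \cite{BN} on the following stronger notion.

\begin{defn}
A design is {\it super-regular} under a group $A$ if its point set is $A$, all
its blocks are zero-sum, and all translates of its blocks are blocks.
\end{defn}

Our aim is a simpler proof of their main result \cite[Theorem 1.4]{BN}.

\begin{thm}\label{main}
Let $k\geq3$ be an integer.
\begin{itemize}
\item[(i)] If $k\equiv2\pmod4$, then no $2$-$(v,k,1)$ design is super-regular.
\item[(ii)] If $k\not\equiv2\pmod4$ and $k$ is not of the form $2^e3$ with
$e\geq2$, then a super-regular $2$-$(v,k,1)$ design exists for infinitely
many $v$.
\end{itemize}
\end{thm}

The only earlier proof that we know is the original one, and we keep its outer
frame, which goes back to Wilson \cite{W} and Buratti \cite{B99}: a strong
difference family in a group $G$ of order $k$ is lifted to $G\times F$, with $F$
a finite field. The real difficulty is to find zero-sum $k$-tuples in $F$ whose
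differences lie in prescribed cyclotomic classes. The characteristic of $F$ has
to divide $k$, so the sum of a tuple cannot be corrected by a translation. In
\cite[Section 7]{BN} the entries are selected one after the other by means of a
consequence of Weil's theorem \cite{BP}. As the last entry is forced, the three
before it need special treatment, with several sets of forbidden values, a
quantitative estimate, and a separate discussion of characteristic 3.

We replace all this by taking the whole tuple at once in the form
\[
(b_1-a_1\theta,\ \dots,\ b_k-a_k\theta),\qquad \theta\in F,
\]
where $a$ and $b$ are fixed zero-sum vectors over a subfield $K$. This tuple is
zero-sum for every $\theta$. As cyclotomic classes we use the fibers of the norm
from $F$ to $K$. The conditions on the differences then merely prescribe some
values of the characteristic polynomial of $\theta$, and a short computation
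with formal power series shows that these can be prescribed at will. Unlike
\cite{BN}, we give no explicit bound on the least $v$ obtained.

Section 2 proves part (i) directly. In Section 3 we present the strong
difference family of \cite{BN}, with a shorter verification. Section 4 contains
the new lifting argument, Section 5 completes the proof, and Section 6 points
out what remains open. The references serve only to give credit: we assume
nothing beyond basic facts on finite fields and finite abelian groups.

\section{Elementary facts and the singly even case}

We start with two well-known sums.

\begin{fact}\label{sums}
(a) The sum of all elements of a group is the sum of its involutions.

(b) If $0<e<q-1$, then $\sum_{z\in\F_q}z^e=0$.
\end{fact}
\begin{proof}
For (a), cancel each element of order greater than 2 with its opposite. The sum
in (b) is unchanged when multiplied by $\omega^e\neq1$, where $\omega$ is a
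primitive element of $\F_q$.
\end{proof}

The next statement is \cite[Proposition 3.3(iv)]{BN}. As there, the point is
that some block is a subgroup.

\begin{prop}\label{even}
If a $2$-$(v,k,1)$ design is super-regular, then $k\not\equiv2\pmod4$.
\end{prop}
\begin{proof}
Let $A$ be the group. Comparing the sums of a block and of its translates we get
$kg=0$ for all $g\in A$. So the prime factors of $v$ divide $k$, and $k$ cannot
divide $v-1$. Hence the number of blocks, $\frac{v(v-1)}{k(k-1)}$, is not a
multiple of $v$, and some block $B$ satisfies $B+g=B$ with $g\neq0$. Translating
$B$, we may assume that $0\in B$. For each $b\in B$ the blocks $B$ and $B-b$
both contain $0$ and $g$, so they coincide. Thus $B$ is a zero-sum subgroup of
order $k$. If $k\equiv2\pmod4$, then $B$ has exactly one involution, against
Fact \ref{sums}(a).
\end{proof}

\section{Difference families}

The {\it differences} of a $k$-tuple $(g_1,\dots,g_k)$ of group elements are the
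$k(k-1)$ elements $g_i-g_j$ with $i\neq j$, counted with multiplicity. A list of
$k$-tuples in $G$ is a $(G,k,\lambda)$ {\it strong difference family} \cite{B99}
if their differences cover every element of $G$, zero included, exactly
$\lambda$ times. A list of $k$-tuples in $G\times F$ is a {\it relative
difference family} if their differences cover each element outside
$G\times\{0\}$ exactly once and cover nothing else. A family of either kind is
{\it additive} if all its tuples are zero-sum.

The passage from differences to designs is standard.

\begin{lem}\label{develop}
Let $G$ be a zero-sum group of order $k$ and let $F$ be a finite field whose
characteristic divides $k$. An additive relative difference family of $k$-tuples
in $G\times F$ gives a super-regular $2$-$(k|F|,k,1)$ design.
\end{lem}
\begin{proof}
The entries of each tuple have distinct second coordinates, so they form a
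$k$-set. Take as blocks all translates of these sets and the cosets of
$G\times\{0\}$. Two points with different second coordinates lie in exactly one
of the translates and in no coset. Two points with the same second coordinate
lie in exactly one coset and in none of the translates. Every block is a
translate of a zero-sum $k$-set, hence is zero-sum because $k$ annihilates
$G\times F$.
\end{proof}

The following family is the one of \cite[Theorem 8.2]{BN}, where it is obtained
from the Paley difference multiset and a composition with difference matrices
due to Jungnickel \cite{J}. A direct count is enough.

\begin{lem}\label{sdf}
Let $q>3$ be an odd prime power, let $H$ be a group of order $r\geq1$, and set
$k=qr$. There is an additive $(\F_q\times H,\,k,\,(k-1)r^k)$ strong difference
family.
\end{lem}
\begin{proof}
Let $(z_1,\dots,z_k)$ contain each element of $\F_q$ exactly $r$ times. Take
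$r-1$ copies of this tuple and one copy of $(z_1^2,\dots,z_k^2)$. These $r$
tuples are zero-sum by Fact \ref{sums}(b).

For $c\in\F_q$ the equation $x-y=c$ has $q$ solutions, while $(x-y)(x+y)=c$ has
$q-1$ solutions, and $q$ more if $c=0$. So, if we allowed $i=j$, our tuples
would have $c$ as a difference
\[
r^2\bigl((r-1)q+q-1\bigr)=(k-1)r^2
\]
times, and $r^2q=rk$ more times if $c=0$. This surplus is exactly the
contribution of the terms with $i=j$. Hence the $r$ tuples form an
$(\F_q,k,(k-1)r^2)$ strong difference family.

Now pair each of them, entry by entry, with each zero-sum tuple
$(y_1,\dots,y_k)\in H^k$. For fixed $i\neq j$, the difference $y_i-y_j$ takes
every value in $H$ exactly $r^{k-2}$ times, since a third entry is determined by
the others and these are free. The assertion follows.
\end{proof}

\section{Prescribed norms}

In this section $K=\F_Q$ is a fixed finite field and $N$ is the norm from
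$\F_{Q^n}$ to $K$. The characteristic polynomial of $\theta\in\F_{Q^n}$ is
$f_\theta=\prod_{i=0}^{n-1}(X-\theta^{Q^i})\in K[X]$. For $c\in K$ we have
$N(c)=c^n$ and $N(c-\theta)=f_\theta(c)$.

Our first lemma is classical. It is a weak form, for the modulus $X^Q-X$, of the
polynomial version of Dirichlet's theorem, due to Kornblum \cite{K} and Artin
\cite{A}. We include a full proof, in which the usual nonvanishing step is done
by the positivity argument of Ingham \cite{I} (see also \cite{Ba}).

\begin{lem}\label{values}
If $n$ is sufficiently large, then for every map $\varphi:K\to K^*$ there is
$\theta\in\F_{Q^n}$ such that $N(c-\theta)=\varphi(c)$ for all $c\in K$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the group of all maps $K\to K^*$ under pointwise multiplication.
For a character $\chi$ of $\Gamma$ and a monic $f\in K[X]$, let $\chi(f)$ be the
value of $\chi$ at the map $c\mapsto f(c)$, with $\chi(f)=0$ if $f$ has a root
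in $K$. By orthogonality, the number of suitable $\theta$ is
\[
\frac1{|\Gamma|}\sum_\chi\overline{\chi(\varphi)}\,S_n(\chi),
\qquad\text{where}\quad S_n(\chi)=\sum_{\theta\in\F_{Q^n}}\chi(f_\theta).
\]
The trivial character has $S_n=Q^n-Q$. So it suffices to fix a non-trivial
$\chi$ and to prove that $S_n=S_n(\chi)$ is $o(Q^n)$ as $n\to\infty$.

A monic irreducible $P$ of degree $d\mid n$ has $d$ roots $\theta\in\F_{Q^n}$,
each with $f_\theta=P^{n/d}$, and every $\theta$ arises in this way. Hence
unique factorization gives the following identity of formal power series:
\begin{equation}\label{euler}
L(u):=\sum_{f\text{ monic}}\chi(f)u^{\deg f}
=\prod_P\frac1{1-\chi(P)u^{\deg P}}
=\exp\sum_{n\geq1}S_n\frac{u^n}{n}.
\end{equation}
By interpolation, the monic polynomials of a given degree $d\geq Q$ induce all
maps $K\to K$ equally often, so the coefficient of $u^d$ in $L$ vanishes. Thus
$L$ is a polynomial, say $L(u)=\prod_i(1-\alpha_iu)$, and (\ref{euler}) gives
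$S_n=-\sum_i\alpha_i^n$. It remains to see that $|\alpha_i|<Q$ for all $i$.

Assume that $|\alpha_i|\geq Q$ and set $z=Q/\alpha_i$. Then
$R(u)=L(zu)/(1-Qu)$ is a polynomial. Let $\overline R$ be obtained from $R$ by
conjugating its coefficients. By (\ref{euler}),
\[
R(u)\overline R(u)
=\exp\sum_{n\geq1}2\bigl(Q^n+\operatorname{Re}(z^nS_n)\bigr)\frac{u^n}{n}.
\]
All coefficients in the exponent are non-negative, since $|z|\leq1$ and
$|S_n|\leq Q^n$, and the first one is $2Q$, since $S_1=0$. So every power of $u$
has a positive coefficient on the right-hand side. This is absurd, because the
left-hand side is a polynomial.
\end{proof}

Here is the key step. It holds in every characteristic.

\begin{prop}\label{key}
Let $k\geq5$ and $Q>k^4$, and let $n$ be odd and sufficiently large. For any
elements $\gamma_{ij}\in K^*$ $(1\leq i,j\leq k$, $i\neq j)$ with
$\gamma_{ji}=-\gamma_{ij}$, there is a zero-sum tuple $(x_1,\dots,x_k)$ in
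$\F_{Q^n}$ such that $N(x_i-x_j)=\gamma_{ij}$ whenever $i\neq j$.
\end{prop}
\begin{proof}
Let $Z$ be the space of zero-sum vectors of $K^k$. A non-trivial linear
combination of two of the forms $X_i-X_j$, $i<j$, is non-zero and involves at
most four variables. So it is not a multiple of $X_1+\dots+X_k$, and it vanishes
only on a hyperplane of $Z$. Fewer than $Q$ hyperplanes have too few elements to
cover $Z$. Hence we can choose first $a\in Z$ with distinct entries, and then
$b\in Z$ such that the slopes
\[
c_{ij}=\frac{b_i-b_j}{a_i-a_j},\qquad i<j,
\]
are pairwise distinct. By Lemma \ref{values} there is $\theta\in\F_{Q^n}$ with
$N(c_{ij}-\theta)=\gamma_{ij}/(a_i-a_j)^n$ for all $i<j$. The elements
$x_i=b_i-a_i\theta$ have sum zero, and
\[
N(x_i-x_j)=N\bigl((a_i-a_j)(c_{ij}-\theta)\bigr)=\gamma_{ij}
\qquad\text{for }i<j.
\]
The case $i>j$ follows, since $N(-1)=(-1)^n=-1$.
\end{proof}

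\section{The main result}

We now lift the family of Lemma \ref{sdf}. The differences are labeled as in
\cite{BP} and \cite[Theorem 7.2]{BN}, our labels being norms.

\begin{thm}\label{construction}
Let $k=qr\not\equiv2\pmod4$, where $q>3$ is a power of an odd prime $p$ not
dividing $r$. There is a power $Q$ of $p$ such that a super-regular
$2$-$(kQ^n,k,1)$ design exists for all sufficiently large odd $n$.
\end{thm}
\begin{proof}
Let $G=\F_q\times H$, where $H=\Z_r$ if $r$ is odd and $H=\Z_2\times\Z_{r/2}$ if
$4\mid r$. Then $G$ has either no involution or three involutions with sum zero,
so it is zero-sum by Fact \ref{sums}(a).

As $p$ does not divide $\lambda=(k-1)r^k$, it has a power $Q>k^4$ with
$Q\equiv1\pmod\lambda$. Repeating $(Q-1)/\lambda$ times the family of Lemma
\ref{sdf}, we get an additive $(G,k,Q-1)$ strong difference family, with tuples
$(g_{h1},\dots,g_{hk})$ for $1\leq h\leq s$. Thus, for each $g\in G$, the set
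\[
T_g=\{(h,i,j)\ :\ i\neq j,\ g_{hi}-g_{hj}=g\}
\]
has size $Q-1$. Give each triple a label $\gamma(h,i,j)\in\F_Q^*$ so that
\begin{itemize}
\item[(1)] $\gamma$ maps each $T_g$ bijectively onto $\F_Q^*$;
\item[(2)] $\gamma(h,j,i)=-\gamma(h,i,j)$.
\end{itemize}
This is possible. If $g\neq-g$, choose any bijection on $T_g$ and let (2) define
$\gamma$ on $T_{-g}$. If $g=-g$, match the $(Q-1)/2$ pairs
$\{(h,i,j),(h,j,i)\}$ of $T_g$ with the $(Q-1)/2$ pairs $\{c,-c\}$ of $\F_Q^*$.

Let $n$ be odd and large, and set $F=\F_{Q^n}$. For each $h$, Proposition
\ref{key} gives a zero-sum tuple $(x_{h1},\dots,x_{hk})$ in $F$ with
$N(x_{hi}-x_{hj})=\gamma(h,i,j)$. Consider the zero-sum tuples
\[
\bigl((g_{h1},mx_{h1}),\dots,(g_{hk},mx_{hk})\bigr),
\qquad 1\leq h\leq s,\quad m\in F,\quad N(m)=1.
\]
None of their differences lies in $G\times\{0\}$. An element $(g,y)$ with
$y\neq0$ occurs as a difference once for each $(h,i,j)\in T_g$ such that
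$m=y/(x_{hi}-x_{hj})$ has norm 1, that is, such that $\gamma(h,i,j)=N(y)$. By
(1) there is exactly one such triple. So we have an additive relative difference
family, and Lemma \ref{develop} gives the design.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}\quad
Part (i) is Proposition \ref{even}. Let $k$ be as in (ii). If $k$ is a prime
power, the lines of $AG(n,k)$ form a super-regular $2$-$(k^n,k,1)$ design for
every $n$: the line $\{x+ty:t\in\F_k\}$ has sum $kx+(\sum_tt)y=0$ by Fact
\ref{sums}(b). Otherwise the odd part of $k$ is neither 1 nor 3. Then the prime
factorization of $k$ contains an odd prime power $q>3$, and Theorem
\ref{construction} applies.\hfill$\Box$

\section{Open questions}

The following question of \cite{BN} is not settled by our argument.
\begin{itemize}
\item[(Q1)] Does Theorem \ref{main}(ii) extend to $k=2^e3$ with $e\geq2$?
\end{itemize}
Proposition \ref{key} is available for these values. The one step that fails is
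Lemma \ref{sdf}, since the squares of $\F_3$ do not have sum zero. By
\cite[Theorem 4.1]{BN}, no other strong difference family in a group of order
$k$ can repair this in characteristic 3.

Our only non-explicit choice is that of $\theta$, which suggests a second
question.
\begin{itemize}
\item[(Q2)] Can tuples as in Proposition \ref{key} be given by a closed formula,
for a suitable odd $n$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{A} E. Artin, Quadratische K\"orper im Gebiete der h\"oheren
Kongruenzen II, {\it Math. Z.} 19 (1924), 207--246.

\bibitem{Ba} P.T. Bateman, A theorem of Ingham implying that Dirichlet's
$L$-functions have no zeros with real part one, {\it Enseign. Math.} 43 (1997),
281--284.

\bibitem{B99} M. Buratti, Old and new designs via difference multisets and
strong difference families, {\it J. Combin. Des.} 7 (1999), 406--425.

\bibitem{BGMNW} M. Buratti, M. Galici, A. Montinaro, A. Naki\'c, A. Wassermann,
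$\mathrm{EA}(q)$-additive Steiner 2-designs, arXiv:2511.01073.

\bibitem{BMN} M. Buratti, F. Merola, A. Naki\'c, Additive combinatorial designs,
{\it Des. Codes Cryptogr.} (2025), doi:10.1007/s10623-025-01594-z.

\bibitem{BN} M. Buratti, A. Naki\'c, Super-regular Steiner 2-designs,
{\it Finite Fields Appl.} 85 (2023), 102116; arXiv:2202.04588.

\bibitem{BN2} M. Buratti, A. Naki\'c, Additivity of symmetric and subspace
designs, arXiv:2307.08134.

\bibitem{BP} M. Buratti, A. Pasotti, Combinatorial designs and the theorem of
Weil on multiplicative character sums, {\it Finite Fields Appl.} 15 (2009),
332--344.

\bibitem{CFP} A. Caggegi, G. Falcone, M. Pavone, On the additivity of block
designs, {\it J. Algebraic Combin.} 45 (2017), 271--294.

\bibitem{I} A.E. Ingham, Note on Riemann's $\zeta$-function and Dirichlet's
$L$-functions, {\it J. London Math. Soc.} 5 (1930), 107--112.

\bibitem{J} D. Jungnickel, Composition theorems for difference families and
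regular planes, {\it Discrete Math.} 23 (1978), 151--158.

\bibitem{K} H. Kornblum (edited by E. Landau), \"Uber die Primfunktionen in
einer arithmetischen Progression, {\it Math. Z.} 5 (1919), 100--111.

\bibitem{W} R.M. Wilson, Cyclotomy and difference families in elementary abelian
groups, {\it J. Number Theory} 4 (1972), 17--47.

\end{thebibliography}
\end{document}
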